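\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\bE}{\bm{\mathsf{E}}}
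\newcommand{\bF}{\bm{\mathsf{F}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dK}{\check{\mathcal{K}}^{-1}}
\newcommand{\dKa}{\check{\mathcal{K}}^{-1}_{\mathrm{all}}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\sone}{{S^1}}
\newcommand{\x}{\times}

\title{Higgs Field Holonomy and Odd Differential $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The caloron correspondence relates loop group bundles over a manifold $M$ to
finite-rank bundles over $M\x\sone$. Schlegel used it to construct the
\emph{$\Omega$ model} and to prove that this model is odd differential
$K$-theory. This paper gives a short proof of his theorem directly from the
axioms. An explicit map from $U(n)\x\sone$ to a Grassmannian yields a universal
odd differential $K$-class on $U(n)$, and the isomorphism is obtained by pulling
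this class back along the holonomy of the Higgs field. The proof does not use
the Simons--Sullivan model, the Bunke--Schick uniqueness theorem or the
existence of structured inverses. It also covers the $\Omega$ model built from
all Hermitian structured $\Omega$ vector bundles, and the model of Tradler,
Wilson and Zeinalian. A supplementary argument shows that the isomorphism is
unique.
\end{abstract}

\section*{Introduction}

The caloron correspondence goes back to work of Garland and Murray on periodic
instantons \cite{GM}. In the form given to it by Murray and Stevenson \cite{MS}
and by Murray and Vozzo \cite{MV}, it exchanges a framed bundle with connection
on $M\x\sone$ for a based loop group bundle on $M$ carrying a connection and a
\emph{Higgs field}. Since $U(n)$ is the classifying space of $\Omega U(n)$, such
bundles are natural cycles for the odd $K$-theory of $M$.

Simons and Sullivan \cite{SS} described even differential $K$-theory by vector
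bundles with connection, two connections being identified when their
Chern--Simons form is exact. Tradler, Wilson and Zeinalian \cite{TWZ} built a
differential extension of odd $K$-theory, the \emph{TWZ extension}, from maps
into the unitary groups. In odd degree the axioms for a differential extension
do not determine it. Bunke and Schick \cite{BS} showed this, and also showed
that uniqueness is restored by an $\sone$-integration. A differential extension
of $K$-theory with $\sone$-integration is called a \emph{model of differential
$K$-theory}.

In \cite{Sch}, Schlegel defined the $\Omega$ model $\dK$, an odd counterpart of
the Simons--Sullivan construction. His main result
\cite[Theorem 4.2.14]{Sch} is that $\dK$ is canonically and naturally isomorphic
to the odd part of every model of differential $K$-theory, compatibly with
curvature, underlying class and action of forms. The proof constructs inverses
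for structured $\Omega$ vector bundles, identifies $\dK$ with the TWZ extension
by a long transgression calculation, imports the main results of \cite{TWZ},
and then passes through the Simons--Sullivan model and the Bunke--Schick
uniqueness theorem.

Hekmati, Murray, Schlegel and Vozzo \cite{HMSV} proved the theorem for the
model built from all structured $\Omega$ vector bundles, and deduced it for the
TWZ extension. Their argument also rests on an existence theorem for inverses
and factors through the Simons--Sullivan model. Tradler, Wilson and Zeinalian
\cite{TWZ2} later treated their own extension by constructing an even companion
and explicit $\sone$-integrations, to which the uniqueness theorem applies.
Schlarmann \cite{Schl} gave a version of that construction with Banach
classifying spaces.

The proof given here needs no auxiliary model. Fix a model $\check K$ of
differential $K$-theory. A Grassmannian has no odd cohomology, so its
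tautological bundle and connection determine a single class in $\check K^0$.
Pulling back along an explicit map and integrating over the circle gives a class
$u\in\check K^{-1}(U(n))$. An $\Omega$ vector bundle with connective data $D$
and Higgs field holonomy $g\colon M\to U(n)$ is then sent to
\[
g^\ast u+a\big(\cS(D_g;D)\big),
\]
where $D_g$ denotes the standard data pulled back by $g$, $\cS$ is the string
potential and $a$ is the action of forms. Surjectivity comes from the fact that
volume forms are locally standard, and injectivity from the suspension
isomorphism. The only inputs are the axioms and the textbook topology listed in
Appendix~\ref{app}.

Several ingredients have earlier sources. The holonomy of a Higgs field and the
string form of the path fibration are due to Murray and Vozzo \cite{MV}.
Comparing differential extensions through universal classes and the homotopy
formula is the method of \cite{BS}, and the absence of odd cohomology is used in
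a similar way for the even cycle map in \cite{BG}. Lemma~\ref{lem:surj} is the
odd form, proved in \cite{TWZ}, of the `Venice lemma' of \cite{SS,PT}. Its proof
below keeps the induction on degree of \cite{TWZ} but dispenses with Clifford
algebras and Moser's theorem. The loop used in Proposition~\ref{prop:twz} plays
the same role as the loops of \cite[Theorem 3.5]{TWZ}, but is obtained without
universal connections \cite{NR}. What this paper adds is the explicit universal
class and the resulting direct argument.

The paper is arranged as follows.

\textbf{Section~\ref{S:cal}.} This section describes $\Omega$ vector bundles,
the canonical bundle over $U(n)$ and the holonomy of a Higgs field.

\textbf{Section~\ref{S:pot}.} This section introduces string potentials and
shows that every even form is one, modulo exact forms.

\textbf{Section~\ref{S:model}.} This section defines the $\Omega$ model,
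constructs the universal class and proves the main result,
Theorem~\ref{thm:main}.

\textbf{Appendix.} Appendix~\ref{app} states the facts from topology that are
assumed, the axioms for differential $K$-theory and the homotopy formula.

\textbf{Remark on conventions.} Manifolds are non-empty and compact, and may
have corners. Maps and homotopies are smooth. As in \cite[Chapter 4]{Sch}, all
bundles are Hermitian and all connections are unitary. The constant map to the
identity of $U(n)$ is written $1_n$, and $\equiv$ denotes equality modulo exact
forms. Put $I=[0,1]$. For a form $\eta$ on $M\x I$, write $\eta_t$ for its
restriction to $M\x\{t\}$ and set
$\int_I\eta=\int_0^1(\imath_{\partial_t}\eta)_t\,dt$. Cartan's formula gives
\begin{equation}\tag{$\ast$}\label{eq:cartan}
d\int_I\eta+\int_I d\eta=\eta_1-\eta_0 .
\end{equation}
The circle $\sone=\RR/2\pi\ZZ$ has coordinate $\theta$, and
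$\partial=\partial/\partial\theta$. Fibre integration $\int_\sone$ is performed
with $d\theta$ on the right, so it commutes with $d$; on odd forms this agrees
with the convention for $\int_I$. The Chern character form of a connection
$\nabla$ with curvature $F$ is $\Ch(\nabla)=\tr e^{F/2\pi i}$.

\section{The caloron correspondence}\label{S:cal}

The material of this section is known \cite{MV,Sch}. Only a little of it is
needed, and that little is derived from the definitions.

\subsection{$\Omega$ vector bundles}

Write $LX$ for the smooth loops in $X$. Let $\Omega U(n)$ and
$\Omega\mathfrak{u}(n)$ consist of the loops whose value at $\theta=0$ is $1$
and $0$ respectively.

\begin{definition}[\cite{Sch}]
An \emph{$\Omega$ vector bundle} of rank $n$ is a vector bundle $\sE\to M$ with
fibre $L\CC^n$ and structure group $\Omega U(n)$. Isomorphisms are required to
respect this structure. \emph{Connective data} $D=(\Delta,\phi)$ on $\sE$
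consist of a based module connection $\Delta$ and a Higgs field $\phi$. These
are operators on sections that take the form
\[
\Delta=d+\sA,\qquad \phi=\partial+\Phi
\]
in each local trivialisation, with $\sA$ an $\Omega\mathfrak{u}(n)$-valued
$1$-form and $\Phi$ an $L\mathfrak{u}(n)$-valued function.
\end{definition}

Connective data on $\sE$ form an affine space. A change of trivialisation
$\gamma$ acts by
\[
\sA\longmapsto\gamma^{-1}\sA\gamma+\gamma^{-1}d\gamma,\qquad
\Phi\longmapsto\gamma^{-1}\Phi\gamma+\gamma^{-1}\partial\gamma .
\]
A map $O\to\Omega U(n)$ on an open set $O\subset M$ is the same thing as a map
$O\x\sone\to U(n)$ equal to $1$ on $O\x\{0\}$. The transition functions of $\sE$
therefore define a rank $n$ bundle $E\to M\x\sone$, the \emph{caloron
transform}, with a distinguished unitary frame over $M\x\{0\}$, the
\emph{framing}. The two transformation laws say that the forms
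$\sA+\Phi\,d\theta$ define a connection $\nabla$ on $E$. The condition
$\sA|_{\theta=0}=0$ says that the framing is parallel along $M\x\{0\}$.
Conversely, every such connection on $E$ comes from unique connective data on
$\sE$, and the framing-preserving unitary isomorphisms of caloron transforms are
exactly the isomorphisms of $\Omega$ vector bundles.

The curvature of $\nabla$ is $\sR+\nabla\Phi\wedge d\theta$, where
$\sR=d\sA+\sA\wedge\sA$ and $\nabla\Phi=d\Phi+[\sA,\Phi]-\partial\sA$. The
\emph{string form} of $D$ is
\[
s(D):=\frac{1}{2\pi i}\int_0^{2\pi}\tr\big(e^{\sR/2\pi i}\wedge\nabla\Phi\big)\,d\theta
=\int_\sone\Ch(\nabla).
\]
It is a closed real odd form on $M$, natural under pullback and additive under
direct sum.

\subsection{The path fibration and Higgs field holonomy}

Let $PU(n)$ be the space of maps $p\colon\RR\to U(n)$ such that $p(0)=1$ and
$p^{-1}\partial p$ is $2\pi$-periodic. The map $p\mapsto g=p(2\pi)$ makes it an
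$\Omega U(n)$-bundle over $U(n)$, and the associated $\Omega$ vector bundle is
the \emph{canonical bundle} $\sE(n)$. Fix a smooth function $\alpha$ equal to $0$
on $(-\infty,0]$ and to $1$ on $[2\pi,\infty)$. The \emph{standard} connective
data on $\sE(n)$ are given, for $0\le\theta\le2\pi$, by
\[
\sA=p^{-1}dp-\alpha\,p^{-1}(dg\,g^{-1})p,\qquad \Phi=p^{-1}\partial p .
\]
Since $p(\theta+2\pi)=g\,p(\theta)$, the map $[p,v]\mapsto\sigma=pv$ identifies
the fibre of $\sE(n)$ at $g$ with the space of maps $\sigma\colon\RR\to\CC^n$
satisfying $\sigma(\theta+2\pi)=g\,\sigma(\theta)$. In terms of $\sigma$ the Higgs
field is $\partial$. The caloron transform is thus
\[
E(n)=\big(U(n)\x\RR\x\CC^n\big)\big/\big((g,\theta,\xi)\sim(g,\theta+2\pi,g\xi)\big),
\]
framed by the standard basis at $\theta=0$, with the connection
\[
\nabla^\alpha=d-\alpha\,dg\,g^{-1}\qquad(0\le\theta\le2\pi).
\]

For a map $g\colon M\to U(n)$, write $(\sE_g,D_g)$ for the pullback of $\sE(n)$
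with its standard data. The formulas show that block sum of maps corresponds to
direct sum of these pairs, and that $(\sE_{1_n},D_{1_n})$ is the trivial bundle
with the data $(d,\partial)$.

\begin{lemma}[\cite{MV}]\label{lem:tau}
For every choice of $\alpha$,
\[
\int_\sone\Ch(\nabla^\alpha)=\tau:=\sum_{j\ge0}\tau_{2j+1},\qquad
\tau_{2j+1}:=\frac{(-1)^j\,j!}{(2j+1)!\,(2\pi i)^{j+1}}\tr\big((g^{-1}dg)^{2j+1}\big).
\]
In particular, $s(D_g)=g^\ast\tau$.
\end{lemma}

\begin{proof}
Put $\Theta=dg\,g^{-1}$, so that $d\Theta=\Theta^2$. The curvature of
$\nabla^\alpha$ is $F=\Theta\wedge d\alpha-\alpha(1-\alpha)\Theta^2$. The part of
$\tr F^{j+1}$ that contains $d\theta$ is
\[
(j+1)(-1)^j\alpha^j(1-\alpha)^j\,\tr(\Theta^{2j+1})\wedge d\alpha .
\]
Now use $\int_0^1\alpha^j(1-\alpha)^j\,d\alpha=(j!)^2/(2j+1)!$ and the fact that
$\Theta$ is conjugate to $g^{-1}dg$.
\end{proof}

\begin{lemma}[\cite{MV}]\label{lem:hol}
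Let $\phi$ be a Higgs field on an $\Omega$ vector bundle $\sE$ of rank $n$. There
is exactly one pair consisting of a map $g\colon M\to U(n)$ and an isomorphism
$\sE\cong\sE_g$ that takes $\phi$ to $\partial$.
\end{lemma}

\begin{proof}
On the caloron transform $E$, the operator $\phi$ is a connection along the
circles. After lifting $E$ to $M\x\RR$, the framing extends uniquely to a unitary
frame $\mathbf{e}$ with $\phi\,\mathbf{e}=0$. The frame $\mathbf{e}(\theta+2\pi)$
is also parallel, so it equals $\mathbf{e}(\theta)g^{-1}$ for a map
$g\colon M\to U(n)$. A section $\mathbf{e}\sigma$ is periodic exactly when
$\sigma(\theta+2\pi)=g\,\sigma(\theta)$, and
$\phi(\mathbf{e}\sigma)=\mathbf{e}\,\partial\sigma$. This gives the isomorphism.
Any isomorphism as in the statement takes $\mathbf{e}$ to the standard basis,
which determines both the isomorphism and $g$.
\end{proof}

The map $g$ is the \emph{holonomy} of $\phi$, and the isomorphism is used to
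regard $D_g$ as connective data on $\sE$. By uniqueness, $g$ and $D_g$ are
compatible with isomorphisms, pullbacks and direct sums, and the holonomy of
$(\sE_g,D_g)$ is $g$.

\section{The string potentials}\label{S:pot}

\subsection{Structured $\Omega$ vector bundles}

A \emph{path} from $D_0$ to $D_1$ on $\sE$ is given by connective data $D$ on
$\sE\x I\to M\x I$ that restrict to $D_0$ and $D_1$ at the ends and whose module
connection has no $dt$-component. Its \emph{string potential} is
\[
S(D):=\int_I s(D).
\]
As $\imath_{\partial_t}\sR=\partial_t\sA$ and
$\imath_{\partial_t}\nabla\Phi=\partial_t\Phi$, this is the form written out in
\cite[Definition 4.1.9]{Sch}. By \eqref{eq:cartan}, $dS(D)=s(D_1)-s(D_0)$.

Modulo exact forms, $S(D)$ depends only on the endpoints. Indeed, let $D'$ be a
second path and let $\eta$ be the string potential of the path
$r\mapsto(1-r)D+rD'$ on $\sE\x I$. This path is constant over $t=0$ and $t=1$, so
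$\eta_0=\eta_1=0$, and $S(D')-S(D)=\int_Id\eta\equiv0$ by \eqref{eq:cartan}.

Write $\cS(D_0;D_1)$ for the class of $S(D)$ modulo exact forms. It is natural
and additive under direct sum. Concatenating paths that are constant near their
ends gives $\cS(D_0;D_2)=\cS(D_0;D_1)+\cS(D_1;D_2)$. Hence $\cS(D_0;D_1)=0$ is an
equivalence relation.

\begin{definition}[\cite{Sch}]
A \emph{structured $\Omega$ vector bundle} is a pair $\bE=(\sE,[D])$, where $[D]$
is an equivalence class of connective data on $\sE$. An isomorphism of these is
an isomorphism of $\Omega$ vector bundles that matches the classes. For
$g\colon M\to U(n)$ put $\bE_g:=(\sE_g,[D_g])$.
\end{definition}

\begin{lemma}\label{lem:conc}
Let $\sW\to M\x I$ be an $\Omega$ vector bundle with connective data $D$ such that
$\int_Is(D)\equiv0$. Then the restrictions of $(\sW,D)$ to the two ends are
isomorphic as structured $\Omega$ vector bundles.
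\end{lemma}

\begin{proof}
Parallel transport along $I$ identifies the caloron transform $W$ with
$W_0\x I$, where $W_0$ is its restriction to $t=0$. The identification is
unitary, and it preserves the framing because the framing is parallel. It
removes the $dt$-component of the connection. Thus $D$ becomes a path whose
string potential $\int_Is(D)$ is exact.
\end{proof}

\subsection{Surjectivity of the string potential}

For a homotopy $G\colon M\x I\to U(n)$, set
\[
\CS(G):=\int_IG^\ast\tau=\int_Is(D_G).
\]
This form is additive under block sum.

\begin{lemma}[\cite{TWZ}]\label{lem:surj}
For every even form $\omega$ on $M$ there are an integer $n$ and a homotopy
$G\colon M\x I\to U(n)$ with $G_0=1_n$ and $\CS(G)\equiv\omega$.
\end{lemma}

\begin{proof}
Call $\omega$ \emph{attainable} if such a $G$ exists. Zero is attainable, and so
is a sum of attainable forms. Assume inductively that every even form with
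components only in degrees below $2j$ is attainable, and put $k=2j+1$.

The form $\tau_k$ is non-zero at the identity of $U(k)$. To see this, extend
$\tr((g^{-1}dg)^k)$ multilinearly to
$\mathfrak{u}(k)\otimes\CC=\mathfrak{gl}_k(\CC)$ and evaluate it on the matrix
units $e_{12},e_{23},\dots,e_{k1}$ (on $e_{11}$ if $k=1$). Only the $k$ cyclic
rotations of this list have a product with non-zero trace. Each of them has
trace $1$ and is an even permutation, so nothing cancels.

One may therefore choose $X_0,\dots,X_{2j}\in\mathfrak{u}(k)$ so that the map
$y\mapsto\exp\sum y_iX_i$ pulls $\tau_k$ back to
$w\,dy_0\wedge\dots\wedge dy_{2j}$ with $w(0)\ne0$. Near the origin, take
$\int_0^{y_0}w(r,y_1,\dots,y_{2j})\,dr$ as a new coordinate in place of $y_0$.
This gives a ball $B\subset\RR^k$ about $0$ and a map $\beta\colon B\to U(k)$ with
\[
\beta(0)=1,\qquad \beta^\ast\tau_k=dy_0\wedge\dots\wedge dy_{2j}.
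\]
The components of $\beta^\ast\tau$ of degree above $k$ vanish because
$\dim B=k$.

Given $f=(f_0,\dots,f_{2j})\colon M\to B$, set $G(x,t)=\beta(tf(x))$. Then
$G_0=1_k$, and $G^\ast\tau_k$ is the exterior derivative of
$tf_0\,d(tf_1)\wedge\dots\wedge d(tf_{2j})$. By \eqref{eq:cartan},
\[
\CS(G)\equiv f_0\,df_1\wedge\dots\wedge df_{2j}+\omega',
\]
where $\omega'$ has components only in degrees below $2j$. Since $-\omega'$ is
attainable, so is $f_0\,df_1\wedge\dots\wedge df_{2j}$.

By a partition of unity, every $2j$-form on $M$ is a finite sum of forms
$f_0\,df_1\wedge\dots\wedge df_{2j}$ with $f\colon M\to\RR^k$. Each of these is
the sum of $N^k$ copies of the corresponding form for $f/N$, and $f/N$ takes
values in $B$ when the integer $N$ is large. This completes the induction.
\end{proof}

The next statement is needed only for the version of the $\Omega$ model in
\cite{HMSV}.

\begin{corollary}\label{cor:stable}
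For every structured $\Omega$ vector bundle $\bE$ and all large $m$, the sum
$\bE\oplus\bE_{1_m}$ is isomorphic to the pullback of a canonical bundle.
\end{corollary}

\begin{proof}
Let $\bE=(\sE,[D])$, let $g$ be the holonomy of $D$ and let $\widetilde D$ be a
path from $D$ to $D_g$. By Lemma~\ref{lem:surj}, for all large $m$ there is a
homotopy $H$ from $1_m$ to some map $h$ with $\CS(H)\equiv-S(\widetilde D)$.
Lemma~\ref{lem:conc}, applied to $(\sE\x I,\widetilde D)\oplus(\sE_H,D_H)$, gives
$\bE\oplus\bE_{1_m}\cong\bE_{g\oplus h}$.
\end{proof}

\section{The $\Omega$ model for odd differential $K$-theory}\label{S:model}

\subsection{The $\Omega$ model}

The Grothendieck group of a class of structured $\Omega$ vector bundles is the
free abelian group on their isomorphism classes, modulo the relations
$\bE\oplus\bF=\bE+\bF$.

\begin{definition}[\cite{Sch}]\label{def:model}
The \emph{$\Omega$ model} $\dK(M)$ is the rank zero subgroup of the Grothendieck
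group of the bundles $\bE_g$, for all $n$ and all $g\colon M\to U(n)$. Its
elements are differences $\bE-\bF$ of bundles of equal rank. If $\bE=(\sE,[D])$
and $\bF=(\sF,[D'])$ have caloron transforms $E$ and $F$, the \emph{curvature}
and \emph{underlying class} are
\[
\check s(\bE-\bF)=s(D)-s(D'),\qquad
\delta(\bE-\bF)=\int_\sone\big([E]-[F]\big)\in K^{-1}(M).
\]
The \emph{action of forms} is $\sa(\omega)=\bE_{G_1}-\bE_{1_n}$, with $G$ as in
Lemma~\ref{lem:surj}.
\end{definition}

This is the description of $\sa$ in \cite[Remark 4.2.11]{Sch}. Its independence
of $G$ is not assumed here and is proved in Theorem~\ref{thm:main}. Write
$\dKa(M)$ for the group defined in the same way from \emph{all} structured
$\Omega$ vector bundles, as in \cite{HMSV}.

\subsection{The universal class}

From now on, fix a model $(\check K,R,\cl,a,\int_\sone)$ of differential
$K$-theory, in the sense of Definition~\ref{def:axioms}.

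\begin{lemma}\label{lem:rigid}
Let $(V,\nabla)$ be a vector bundle with connection on a manifold $X$ with
$H^{\mathrm{odd}}(X;\RR)=0$. Exactly one class in $\check K^0(X)$ has underlying
class $[V]$ and curvature $\Ch(\nabla)$.
\end{lemma}

\begin{proof}
Choose $x$ with $\cl(x)=[V]$. Then $\Ch(\nabla)-R(x)=d\eta$ for some odd form
$\eta$, and $x+a(\eta)$ is as required. Two such classes differ by $a(\eta')$ with
$\eta'$ odd and closed. Such an $\eta'$ is exact, so $a(\eta')=0$.
\end{proof}

Let $\Gr_n$ be the Grassmannian of $n$-planes in $\CC^n\oplus\CC^n$. Give its
tautological bundle the connection obtained from $d$ by orthogonal projection,
and let $v_n\in\check K^0(\Gr_n)$ be the class provided by
Lemma~\ref{lem:rigid}.

Fix a smooth function $\rho\colon\sone\to[0,\frac\pi2]$ that equals $0$ near
$\theta=0$ and $\frac\pi2$ near $\theta=\pi$. For $g\in U(n)$, define isometries
$J(g,\theta)\colon\CC^n\to\CC^n\oplus\CC^n$ by
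\[
J(g,\theta)\,\xi=
\begin{cases}
\big(\cos\rho(\theta)\,\xi,\ \sin\rho(\theta)\,g^{-1}\xi\big), & 0\le\theta\le\pi,\\[2pt]
\big(\cos\rho(\theta)\,g^{-1}\xi,\ \sin\rho(\theta)\,g^{-1}\xi\big), & \pi\le\theta\le2\pi.
\end{cases}
\]
The two formulas agree near $\theta=\pi$. Near $\theta=0$ and $\theta=2\pi$ they
reduce to $(\xi,0)$ and $(g^{-1}\xi,0)$, which match under the gluing that defines
$E(n)$. So $J$ is a smooth isometric embedding of $E(n)$ in the trivial bundle of
rank $2n$. Let $\kappa_n\colon U(n)\x\sone\to\Gr_n$ send $(g,\theta)$ to the image
of $J(g,\theta)$, and define
\[
u_n:=\int_\sone\kappa_n^\ast v_n\ \in\ \check K^{-1}(U(n)).
\]
For $g\colon M\to U(n)$, abbreviate $g^\ast u_n$ to $g^\ast u$.

\begin{proposition}\label{prop:univ}
For all maps $g\colon M\to U(n)$ and $h\colon M\to U(m)$,
\[
R(g^\ast u)=g^\ast\tau,\qquad \cl(g^\ast u)=[g],\qquad
(g\oplus h)^\ast u=g^\ast u+h^\ast u,\qquad 1_n^\ast u=0 .
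\]
\end{proposition}

\begin{proof}
The map $J$ identifies the pullback of the tautological bundle with $E(n)$, and
the pullback connection with $d+J^\dagger dJ$, where $\dagger$ is the adjoint.
One has $J^\dagger dJ=-\alpha_0\,dg\,g^{-1}$, with $\alpha_0=\sin^2\rho$ on
$[0,\pi]$ and $\alpha_0=1$ on $[\pi,2\pi]$. Hence
$R(u_n)=\int_\sone\Ch(\nabla^{\alpha_0})=\tau$ by Lemma~\ref{lem:tau}, and
$\cl(u_n)=\int_\sone[E(n)]=[\id]$ by (T2) of the appendix.

Let $b\colon\Gr_n\x\Gr_m\to\Gr_{n+m}$ be the direct sum map, formed by regrouping
$(\CC^n\oplus\CC^n)\oplus(\CC^m\oplus\CC^m)$ as $\CC^{n+m}\oplus\CC^{n+m}$. It pulls
the tautological bundle with its connection back to the direct sum of the two
tautological bundles with theirs. Lemma~\ref{lem:rigid} on $\Gr_n\x\Gr_m$ then
gives $b^\ast v_{n+m}=\pr_1^\ast v_n+\pr_2^\ast v_m$. Since
\[
\kappa_{n+m}(g\oplus h,\theta)=b\big(\kappa_n(g,\theta),\kappa_m(h,\theta)\big),
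\]
the third identity follows.

Finally, the loop $\kappa_n(1,\cdot)$ factors through
$\rho\colon\sone\to[0,\frac\pi2]$. On this interval the pullback of $v_n$ has
underlying class $n$ and curvature $n$, so by Lemma~\ref{lem:rigid} it is pulled
back from a point. Thus $\kappa_n(1,\cdot)^\ast v_n$ is pulled back from a point,
and its integral over $\sone$ is zero.
\end{proof}

The homotopy formula (Lemma~\ref{lem:htpy}) now shows that for every homotopy
$G\colon M\x I\to U(n)$,
\begin{equation}\label{eq:cs}
G_1^\ast u-G_0^\ast u=a\big(\CS(G)\big).
\end{equation}

\subsection{The TWZ extension}

\begin{proposition}\label{prop:twz}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Every class in $\check K^{-1}(M)$ equals $g^\ast u$ for some $n$ and some
$g\colon M\to U(n)$.
\item Two maps $g,h\colon M\to U(n)$ satisfy $g^\ast u=h^\ast u$ if and only if,
for some $m$, there is a homotopy $G$ from $g\oplus1_m$ to $h\oplus1_m$ with
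$\CS(G)\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Given $x$, choose $g$ with $[g]=\cl(x)$. Then $x=g^\ast u+a(\omega)$ for some
even form $\omega$. With $G$ as in Lemma~\ref{lem:surj}, equation \eqref{eq:cs}
gives $a(\omega)=G_1^\ast u$. Hence $x=(g\oplus G_1)^\ast u$.

(ii) The condition is sufficient by \eqref{eq:cs}. Conversely, suppose that
$g^\ast u=h^\ast u$. Then $[g]=[h]$, so there is a homotopy $H$ from $g\oplus1_m$
to $h\oplus1_m$ for some $m$. By \eqref{eq:cs}, $a(\CS(H))=0$. Therefore $\CS(H)$
is closed and represents $\ch(y)$ for some $y\in K^0(M)$.

By (T1) and (T3), $-y=\int_\sone[\ell]$ for some map
$\ell\colon M\x\sone\to U(r)$. Replacing $\ell(x,\theta)$ by
$\ell(x,\theta)\ell(x,0)^{-1}$ changes $[\ell]$ by a class pulled back from $M$,
which has integral zero. One may thus assume that $\ell(x,0)=1$. Then
$L(x,t)=\ell(x,2\pi t)$ is a homotopy from $1_r$ to $1_r$. Since
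$\ell^\ast\tau=R(\ell^\ast u)$ represents $\ch[\ell]$, the form
$\CS(L)=\int_\sone\ell^\ast\tau$ represents $-\ch(y)$. Take $G=H\oplus L$.
\end{proof}

\begin{remark}\label{rem:twz}
The TWZ extension is the set of maps $M\to\varinjlim U(n)$ modulo homotopies with
exact $\CS$, under block sum. Its curvature is $g\mapsto g^\ast\tau$, its
underlying class is $g\mapsto[g]$, and its action of forms is $\omega\mapsto G_1$
with $G$ as in Lemma~\ref{lem:surj}. Propositions~\ref{prop:univ}
and~\ref{prop:twz} and equation \eqref{eq:cs} therefore show that
$g\mapsto g^\ast u$ is a natural isomorphism from the TWZ extension to
$\check K^{-1}$ respecting all of this structure. In particular, the group axioms
for the TWZ extension need no separate verification.
\end{remark}

\subsection{Odd differential $K$-theory}

For an $\Omega$ vector bundle $\sE\to M$ with connective data $D$ of holonomy $g$,
define
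\begin{equation}\label{eq:psi}
\Psi(\sE,D):=g^\ast u+a\big(\cS(D_g;D)\big)\ \in\ \check K^{-1}(M).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\check K$ be any model of differential $K$-theory. For every compact
manifold with corners $M$, formula \eqref{eq:psi} induces an isomorphism
\[
\Psi\colon\dK(M)\longrightarrow\check K^{-1}(M),
\]
natural in $M$. The action of forms $\sa$ is well defined, and
\[
R\circ\Psi=\check s,\qquad \cl\circ\Psi=\delta,\qquad \Psi\circ\sa=a .
\]
If $T\colon\check K\to\check K'$ is a morphism of models and $\Psi'$ is the
isomorphism for $\check K'$, then $T\circ\Psi=\Psi'$. All of this also holds with
$\dKa$ in place of $\dK$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hol} and Proposition~\ref{prop:univ}, $\Psi(\sE,D)$ is invariant
under isomorphism, natural and additive, and $\Psi(\sE_g,D_g)=g^\ast u$. Moreover,
\[
R\,\Psi(\sE,D)=s(D_g)+\big(s(D)-s(D_g)\big)=s(D),\qquad
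\cl\,\Psi(\sE,D)=[g]=\int_\sone[E].
\]
If $D$ is a path from $D_0$ to $D_1$, the homotopy formula for $\Psi(\sE\x I,D)$
reads
\[
\Psi(\sE,D_1)-\Psi(\sE,D_0)=a\big(S(D)\big).
\]
So $\Psi$ depends only on the structured bundle. It therefore defines natural
homomorphisms on $\dK(M)$ and on $\dKa(M)$, compatible with curvature and
underlying class.

Both are surjective by Proposition~\ref{prop:twz}(i), because
$\Psi(\bE_g-\bE_{1_n})=g^\ast u$.

Every element of either group has the form $\bE_g-\bE_h$ with
$g,h\colon M\to U(n)$; for $\dKa(M)$ this follows from
Corollary~\ref{cor:stable}. If $\Psi$ annihilates this element, take $G$ as in
Proposition~\ref{prop:twz}(ii). Lemma~\ref{lem:conc}, applied to $(\sE_G,D_G)$,
gives $\bE_g\oplus\bE_{1_m}\cong\bE_h\oplus\bE_{1_m}$. Hence $\bE_g-\bE_h=0$, and
$\Psi$ is injective.

For any $G$ as in Lemma~\ref{lem:surj}, equation \eqref{eq:cs} gives
$\Psi(\bE_{G_1}-\bE_{1_n})=a(\omega)$. Thus $\sa=\Psi^{-1}\circ a$, independently
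of $G$.

Lastly, $T(v_n)=v_n'$ by Lemma~\ref{lem:rigid}. As $T$ commutes with pullback,
integration and the action of forms, it follows that $T(u_n)=u_n'$ and
$T\circ\Psi=\Psi'$.
\end{proof}

Models of differential $K$-theory exist \cite{HS,BS0}. It follows that
$(\dK,\check s,\delta,\sa)$ is a differential extension of odd $K$-theory, that it
defines odd differential $K$-theory, and that the natural map $\dK\to\dKa$ is an
isomorphism. This completes the proof of Schlegel's theorem.

\begin{remark}
The existence of inverses, an input in \cite{Sch,HMSV}, is now a consequence.
Given $\bE$, write $\bE\oplus\bE_{1_m}\cong\bE_g$ and choose $h$ with
$h^\ast u=-g^\ast u$. By Proposition~\ref{prop:twz}(ii) and
Lemma~\ref{lem:conc}, the sum $\bE\oplus\bE_{1_m\oplus h\oplus1_r}$ is trivial for
large $r$.
\end{remark}

The isomorphism of \cite{Sch} is shown there to be canonical, and to be unique
once an $\sone$-integration is imposed. No such condition is needed, as the
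following supplement shows. It uses one further theorem \cite{Hod}: the ring
$K^\bullet(U(n))$ is an exterior algebra over $\ZZ$ on odd classes
$x_1,\dots,x_n$, and the multiplication $\mu$ of $U(n)$ satisfies
$\mu^\ast x_i=x_i\otimes1+1\otimes x_i$ under the K\"unneth isomorphism. The style
of argument is that of \cite{BS,Bun}.

\begin{proposition}\label{prop:unique}
The map $\Psi$ is the only natural homomorphism $\dK\to\check K^{-1}$ that respects
curvature, underlying class and action of forms. In particular, it does not depend
on $\rho$, and it coincides with the isomorphism of \cite{Sch}.
\end{proposition}

\begin{proof}
Let $\widetilde\Psi$ be another. Then $\widetilde\Psi\circ\Psi^{-1}-\id$ vanishes on
$\im a$ and takes values in
\[
\ker R\cap\ker\cl\cong H^{\mathrm{even}}(M;\RR)/\ch K^0(M)\cong K^0(M)\otimes\RR/\ZZ .
\]
It is therefore a natural homomorphism
$\lambda\colon K^{-1}\to K^0\otimes\RR/\ZZ$. By naturality, it suffices to show
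that $c=\lambda[\id_{U(n)}]$ vanishes for each $n$. Since
$[\mu]=[\pr_1]+[\pr_2]$, one has $\mu^\ast c=c\otimes1+1\otimes c$. Expand
$c=\sum_Pc_Px_P$ in the monomials $x_P$, where $P\subset\{1,\dots,n\}$ has even size
and $c_P\in\RR/\ZZ$. For $i\in P$, comparing the coefficients of
$x_i\otimes x_{P\setminus\{i\}}$ gives $c_P=0$. Comparing those of $1\otimes1$ gives
$c_\emptyset=2c_\emptyset$. Hence $c=0$.
\end{proof}

\section*{Conclusions and further work}

The two versions of the $\Omega$ model and the TWZ extension are all identified
with odd differential $K$-theory by the classes $u_n$. The $\sone$-integration of
the given model, which is what excludes the exotic extensions of \cite{BS}, is
needed only to construct these classes and to prove Proposition~\ref{prop:univ}.

Only Hermitian bundles on compact manifolds have been considered, as in
\cite{Sch}. The version with structure group $\Omega GL_n(\CC)$ in \cite{HMSV} and
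the non-compact setting of \cite{Schl} are not treated. Nor is the problem, raised
in \cite{Sch}, of describing the product directly in terms of $\Omega$ vector
bundles. Formula \eqref{eq:psi} may be a useful starting point for that problem.

\appendix
\section{Differential extensions}\label{app}

The following standard facts are assumed; see \cite{At,AH} for the first three.
The theory $K^\bullet$ is graded modulo $2$ by Bott periodicity, normalised so as to
commute with the Chern character.

\begin{enumerate}[(T1)]
\item $K^{-1}(M)$ is the set of maps $g\colon M\to U(n)$, for all $n$, modulo
homotopy and the stabilisation $g\mapsto g\oplus1_m$. Both block sum and matrix
product induce its addition.
\item Projection onto the summand $\widetilde K^q(\Sigma M^+)$, followed by the
inverse of the suspension isomorphism, defines
$\int_\sone\colon K^q(M\x\sone)\to K^{q-1}(M)$. The description in (T1) is the one
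given by clutching, that is, $[g]=\int_\sone[(g\x\id)^\ast E(n)]$.
\item The map $\int_\sone$ is surjective, annihilates classes pulled back from $M$
and commutes with the Chern character $\ch\colon K^\bullet(M)\to H^\bullet(M;\RR)$.
The class $\ch[V]$ is represented by $\Ch(\nabla)$ for any connection $\nabla$ on
$V$, and $\ch$ becomes an isomorphism after tensoring with $\RR$.
\item Complex Grassmannians, and hence their products, have cell decompositions
with only even-dimensional cells, and so have no odd cohomology.
\end{enumerate}

\begin{definition}[\cite{BS}]\label{def:axioms}
A \emph{differential extension} of $K$-theory is a contravariant functor
$\check K^\bullet$ from manifolds to graded abelian groups, together with natural
homomorphisms
\[
R\colon\check K^q(M)\to\Omega^q_{d=0}(M),\qquad
\cl\colon\check K^q(M)\to K^q(M),\qquad
a\colon\Omega^{q-1}(M)/\im d\to\check K^q(M).
\]
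Here $\Omega^q$ denotes the real forms whose degree has the parity of $q$. One
requires that $R(x)$ represent $\ch(\cl(x))$, that $R\circ a=d$, and that
\[
K^{q-1}(M)\xrightarrow{\ \ch\ }\Omega^{q-1}(M)/\im d\xrightarrow{\ a\ }
\check K^q(M)\xrightarrow{\ \cl\ }K^q(M)\longrightarrow0
\]
be exact. A \emph{model of differential $K$-theory} has in addition a natural
homomorphism $\int_\sone\colon\check K^q(M\x\sone)\to\check K^{q-1}(M)$. This must
commute with $R$, $\cl$ and $a$, annihilate classes pulled back from $M$, and change
sign under reflection of the circle. A \emph{morphism} of models is a natural
homomorphism commuting with $R$, $\cl$, $a$ and $\int_\sone$.
\end{definition}

\begin{lemma}[Homotopy formula \cite{BS}]\label{lem:htpy}
If $x\in\check K^{-1}(M\x I)$ has restrictions $x_0$ and $x_1$ to the two ends, then
$x_1-x_0=a\big(\int_IR(x)\big)$.
\end{lemma}

\begin{proof}
By the homotopy invariance of $K^{-1}$ and exactness, $x=\pr_M^\ast x_0+a(\eta)$ for
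some form $\eta$. Hence $x_1-x_0=a(\eta_1-\eta_0)$, while
$\int_IR(x)=\int_Id\eta\equiv\eta_1-\eta_0$ by \eqref{eq:cartan}.
\end{proof}

\end{document}
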